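\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[sf,bf,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}{\coloneqq}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\comp}{\mathrm{c}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\Feyn}{\mathrm{F}}
\newcommand{\aFeyn}{{\overline{\mathrm{F}}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{sp}
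\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jnorm}{\langle}{\rangle}

\title{An Elementary Proof of the Limiting Absorption Principle on Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Dereziński and Siemssen: for a static metric and static potentials, the resolvent of the Klein--Gordon operator tends to the Feynman propagator as the spectral parameter tends to zero from above.
  The proof consists of an energy estimate and a deformation of the frequency contour.
  It gives convergence in norm, rather than strong convergence, and it needs one hypothesis less on the electric potential.
\end{abstract}

\section{Introduction}

Let $M = \RR \times \Sigma$ carry a static Lorentzian metric $g = -\beta\, \dif t^2 + g_\Sigma$, and let $A$ and $Y$ be time-independent electromagnetic and scalar potentials.
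The subject of this note is the \emph{Klein--Gordon operator}
\begin{equation*}
  K = \abs{g}^{-\frac12} (D_\mu - A_\mu) \abs{g}^\frac12 g^{\mu\nu} (D_\nu - A_\nu) + Y,
  \qquad D = -\im\partial.
\end{equation*}
If the classical Hamiltonian has a positive lower bound, there are two natural ways to single out an inverse of~$K$:
\begin{enumerate}
  \item One propagates positive frequencies to the future and negative frequencies to the past. This defines the \emph{Feynman propagator} $G^\Feyn$.
  \item One regards $K$ as a self-adjoint operator on $L^2(M)$ and lets $\varepsilon \searrow 0$ in the resolvent $(K - \im\varepsilon)^{-1}$.
\end{enumerate}
The main result of Dereziński and Siemssen in~\cite[Thm.~7.7]{ds} is that the two agree: the resolvent converges strongly to $G^\Feyn$ as an operator from $\jnorm{t}^{-s} L^2(M)$ to $\jnorm{t}^s L^2(M)$, for every $s > \frac12$.
Our aim is a simpler proof of this \emph{limiting absorption principle} (see Thm.~\ref{thm:main}).

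The difficulty is that the spatial part $L$ of the operator, the electric potential $V = -A_0$ and the function $\beta$ do not commute, so that one cannot separate variables.
In~\cite{ds} the spectral parameter is put into the generator of the time evolution, which then ceases to be self-adjoint.
Its spectral projections are constructed by the theory of bisectorial operators.
It is then shown to generate contraction semigroups on their ranges, under the additional hypothesis $L \geq 2V^2$, and these semigroups are compared with the unperturbed evolution.
The self-adjointness of $K$ is proved separately, by Nelson's commutator theorem.

We use none of these steps.
Instead we write $(K - \im\varepsilon)^{-1} - G^\Feyn$ as a convolution in time and estimate its kernel in two ways:
\begin{enumerate}
  \item The kernel is $O(\varepsilon\, \e^{\abs{t}})$, by Cauchy's theorem (Sect.~\ref{sec:contour}).
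  \item The kernel is $O(1)$, by the energy identity (Sect.~\ref{sec:energy}).
\end{enumerate}
Dominated convergence then gives the theorem, even in the operator norm.
The hypothesis $L \geq 2V^2$ is not needed, and the self-adjointness of $K$ comes together with the formula for its resolvent.

We know of no other proof in the generality of~\cite{ds}; the later papers \cite{ds:qft,derezinski-gass} refer to~\cite{ds} for this result.
Some special cases are easier.
For $V = 0$, $\beta = 1$ the spectral theorem for $L$ can be used, see the end of Sect.~7 of~\cite{ds} and \cite[App.~C]{dang-wrochna}.
For $V = 0$ and variable~$\beta$, Wrochna and Zeitoun~\cite{wrochna-zeitoun} express the resolvent through a square root of $L - z\beta$.
The limiting absorption principles of Vasy~\cite{vasy} and Taira~\cite{taira} rest on microlocal analysis and Mourre theory.
They allow time-dependent metrics, but require conditions at spatial infinity which are absent here.

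Both of our ingredients have well-known ancestors.
The contour is the Feynman contour of the textbooks; for a recent use on stationary spacetimes with compact Cauchy surface see Amar~\cite{amar}.
To justify the deformation we use the numerical range, a standard tool for operator pencils~\cite{markus}.
Our energy estimate follows the pattern of the $L^1 \to L^\infty$ resolvent bound of Burq and Planchon~\cite[Prop.~2]{burq-planchon} for scalar operators on the line.
Their argument needs an $L^2$ bound on the derivative of the solution, which is not available when $L$ is unbounded.
What we add is the observation that this obstacle disappears if one uses the energy of a suitable time average of the solution.

\subsection*{Notation and conventions}

Scalar products $(\,\cdot\,|\,\cdot\,)$ are linear in the second argument.
The domain $\Dom T$ of a closed operator carries the graph norm, and $\spec T$ is its spectrum.
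We write $\jnorm{t} = (1 + \abs{t}^2)^{1/2}$, and $\theta$ is the Heaviside function.

For a function $u$ on $\RR$ with values in a Hilbert space $\mathcal{X}$, we set $\dot u = \partial_t u$ and denote by $\norm{u}_p$ its norm in $L^p(\RR; \mathcal{X})$.
The Schwartz space is $\Sch(\RR; \mathcal{X})$.
The Fourier transform is $\hat u(\omega) = \int \e^{\im\omega t} u(t)\, \dif t$.
If $u \in C^\infty_\comp(\RR; \mathcal{X})$, then $\hat u$ is entire and decays faster than any power of $\abs{\omega}$ in the strip $\abs{\Im\omega} \leq 1$.

\section{Klein--Gordon operator and its resolvent}

The two assumptions of this section are Assumptions~2.1--2.3 of~\cite{ds}.

\begin{assumption}\label{asm:static}
  The function $\beta$ and the Riemannian metric $g_\Sigma$ on $\Sigma$ are of class~$C^2$, and $c \leq \beta \leq c^{-1}$ for some $c > 0$.
  The potentials $A \in C^1(T^*M)$ and $0 \leq Y \in L^2_{\mathrm{loc}}(M)$ are real and independent of $t$, and $V \defn -A_0$ is bounded.
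\end{assumption}

We use the density $\abs{g}^\frac12$ on both $M$ and $\Sigma$, so that $L^2(M) = L^2(\RR; L^2(\Sigma))$.
By integration by parts, $K$ is Hermitian on $C^2_\comp(M)$.
Let $K^\cl$ be its closure, and set
\begin{equation*}
  L \defn \beta^\frac12 \abs{g}^{-\frac12} (D_i - A_i) \abs{g}^\frac12 g^{ij} (D_j - A_j) \beta^\frac12 + \beta Y.
\end{equation*}

\begin{assumption}\label{asm:L}
  The closure of $L|_{C^\infty_\comp(\Sigma)}$ in $L^2(\Sigma)$, again called $L$, is self-adjoint.
\end{assumption}

With $W \defn L - V^2$ and $\varepsilon \in \RR$ we have $\beta^\frac12 (K - \im\varepsilon) \beta^\frac12 = \tilde K_\varepsilon$, where
\begin{equation*}
  \tilde K_\varepsilon \defn -(D_t + V)^2 + L - \im\varepsilon\beta
  = \partial_t^2 + 2\im V \partial_t + W - \im\varepsilon\beta.
\end{equation*}
The Fourier transformation turns $\tilde K_\varepsilon$ into multiplication by
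\begin{equation*}
  P_\varepsilon(\omega) \defn L - (V - \omega)^2 - \im\varepsilon\beta
  = W + 2\omega V - \omega^2 - \im\varepsilon\beta.
\end{equation*}
For every $\omega \in \CC$ this is a bounded perturbation of $L$.
Hence, for $a > 0$,
\begin{equation}\label{eq:criterion}
  \abs{(\phi \,|\, P_\varepsilon(\omega) \phi)} \geq a \norm{\phi}^2 \ \text{ on } \Dom L
  \quad\Longrightarrow\quad
  \norm{P_\varepsilon(\omega)^{-1}} \leq a^{-1}.
\end{equation}
Indeed, $P_\varepsilon(\omega)$ and its adjoint have the same domain and are then both bounded below by $a$, so the inverse exists.

\begin{theorem}\label{thm:selfadj}
  $K^\cl$ is self-adjoint.
  For $\varepsilon \neq 0$ and $f \in \Sch(\RR; L^2(\Sigma))$, the function
  \begin{equation}\label{eq:G_eps}
    (\tilde G_\varepsilon f)(t) \defn \frac{1}{2\pi} \int_\RR \e^{-\im\omega t} P_\varepsilon(\omega)^{-1} \hat f(\omega)\, \dif\omega
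  \end{equation}
  belongs to $\Sch(\RR; \Dom L)$, and
  \begin{equation*}
    \tilde K_\varepsilon \tilde G_\varepsilon f = f,
    \qquad
    (K^\cl - \im\varepsilon)^{-1} f = \beta^\frac12 \tilde G_\varepsilon \beta^\frac12 f.
  \end{equation*}
\end{theorem}
\begin{proof}
  For real $\omega$ we have $\Im (\phi \,|\, P_\varepsilon(\omega) \phi) = -\varepsilon (\phi \,|\, \beta\phi)$, so \eqref{eq:criterion} gives $\norm{P_\varepsilon(\omega)^{-1}} \leq (c\abs{\varepsilon})^{-1}$.
  The identities
  \begin{equation*}
    L P_\varepsilon^{-1} = 1 + \bigl( (V - \omega)^2 + \im\varepsilon\beta \bigr) P_\varepsilon^{-1},
    \qquad
    \partial_\omega P_\varepsilon^{-1} = 2 P_\varepsilon^{-1} (\omega - V) P_\varepsilon^{-1}
  \end{equation*}
  show that $P_\varepsilon(\omega)^{-1} : L^2(\Sigma) \to \Dom L$ and all its derivatives are polynomially bounded on $\RR$.
  Thus $\tilde G_\varepsilon f \in \Sch(\RR; \Dom L)$ and $\tilde K_\varepsilon \tilde G_\varepsilon f = f$.

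  The operator $\tilde K_\varepsilon$ is bounded from the Sobolev space $H^2(\RR; \Dom L)$ to $L^2(M)$.
  The algebraic tensor product of $C^\infty_\comp(\RR)$ and $C^\infty_\comp(\Sigma)$ is dense in that space by Assumption~\ref{asm:L}, and $\beta^\frac12$ maps it into $C^2_\comp(M)$.
  Therefore every $u \in H^2(\RR; \Dom L)$ satisfies $\beta^\frac12 u \in \Dom K^\cl$ and $(K^\cl - \im\varepsilon) \beta^\frac12 u = \beta^{-\frac12} \tilde K_\varepsilon u$.
  In particular,
  \begin{equation*}
    (K^\cl - \im\varepsilon)\, \beta^\frac12 \tilde G_\varepsilon \beta^\frac12 f = f.
  \end{equation*}
  So $K^\cl - \im\varepsilon$ has dense range for both signs of $\varepsilon$, and the remaining claims follow.
\end{proof}

\section{Feynman propagator}

We recall the definition of $G^\Feyn$ from~\cite{ds}; for the energy space see also~\cite{kay}.
On $L^2(\Sigma) \oplus L^2(\Sigma)$ consider
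\begin{equation*}
  H \defn \begin{pmatrix} L & V \\ V & 1 \end{pmatrix},
  \qquad
  Q \defn \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
  \qquad
  B \defn QH = \begin{pmatrix} V & 1 \\ L & V \end{pmatrix}.
\end{equation*}
The \emph{classical Hamiltonian} $H$ is a bounded Hermitian perturbation of $L \oplus 1$, hence self-adjoint.
Our last hypothesis, in force from now on, is Assumption~7.2 of~\cite{ds}:

\begin{assumption}\label{asm:gap}
  $H \geq m^2$ for some $m > 0$.
\end{assumption}

Evaluating this inequality on the vectors $(\phi, -V\phi)$ gives $W \geq m^2$.
The \emph{energy space} $\mathcal{H}_\en$ is the form domain $(\Dom L^\frac12) \oplus L^2(\Sigma)$ of $H$, with the scalar product $(w \,|\, w')_\en \defn (H^\frac12 w \,|\, H^\frac12 w')$.
The map $\iota_2 \phi \defn (0, \phi)$ is an isometry from $L^2(\Sigma)$ to $\mathcal{H}_\en$, and $\pi_1 (w_1, w_2) \defn w_1$ maps $\mathcal{H}_\en$ to $L^2(\Sigma)$ with norm at most $m^{-1}$.

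\begin{proposition}\label{prop:B}
  On the domain $\{ w \in \Dom H \mid QHw \in \mathcal{H}_\en \}$, the operator $B$ is self-adjoint in $\mathcal{H}_\en$, and $0 \notin \spec B$.
  For $\omega \notin \spec B$,
  \begin{equation}\label{eq:P-B}
    P_0(\omega)\, \pi_1 (B - \omega)^{-1} \iota_2 = 1.
  \end{equation}
\end{proposition}
\begin{proof}
  Since $(w \,|\, H^{-1} Q w')_\en = (w \,|\, Q w')$, the injective operator $H^{-1} Q$ is bounded and self-adjoint on $\mathcal{H}_\en$.
  Its inverse is $B$, which proves the first claim.
  The equation $(B - \omega) w = \iota_2 \phi$ says that $w_2 = -(V - \omega) w_1$ and $L w_1 + (V - \omega) w_2 = \phi$.
  Hence $P_0(\omega) w_1 = \phi$.
\end{proof}

Let $\Pi^{(+)}$ and $\Pi^{(-)}$ be the spectral projections of $B$ for $(0, \infty)$ and $(-\infty, 0)$, and set
\begin{align*}
  E^\Feyn(t) &\defn \e^{-\im t B} \bigl( \theta(t)\, \Pi^{(+)} - \theta(-t)\, \Pi^{(-)} \bigr), \\
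  E^\aFeyn(t) &\defn \e^{-\im t B} \bigl( \theta(t)\, \Pi^{(-)} - \theta(-t)\, \Pi^{(+)} \bigr).
\end{align*}
The \emph{Feynman} and \emph{anti-Feynman propagators} are, for $\bullet = \Feyn, \aFeyn$,
\begin{equation}\label{eq:G_F}
  G^\bullet \defn \beta^\frac12 \tilde G^\bullet \beta^\frac12,
  \qquad
  (\tilde G^\bullet f)(t) \defn \im \int_\RR \pi_1 E^\bullet(\tau)\, \iota_2 f(t - \tau)\, \dif\tau.
\end{equation}
As $E^\bullet(\tau)$ is a contraction on $\mathcal{H}_\en$,
\begin{equation}\label{eq:G_F_bound}
  \norm{\tilde G^\bullet f}_\infty \leq m^{-1} \norm{f}_1.
\end{equation}
For $s > \frac12$ we have $\jnorm{t}^{-s} \in L^2(\RR)$, so $G^\bullet$ is bounded from $\jnorm{t}^{-s} L^2(M)$ to $\jnorm{t}^s L^2(M)$.

\begin{remark}
  These are the propagators of~\cite{ds}, in spite of two apparent differences.

  First, $B$ is defined there as the closure from $C^\infty_\comp(\Sigma) \oplus C^\infty_\comp(\Sigma)$.
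  This space is a core for our $B$.
  Indeed, $w \mapsto (w_1, V w_1 + w_2)$ identifies $\Dom B$ with $(\Dom L) \oplus (\Dom L^\frac12)$, the space $C^\infty_\comp(\Sigma)$ is dense in both summands, and $V$ maps it into $C^1_\comp(\Sigma) \subset \Dom L^\frac12$.

  Second, the factor $\im$ of~\eqref{eq:G_F} appears as $-\im$ in~\cite[Eq.~(4.5)]{ds}.
  This is a misprint: for $w = (u, -(D_t + V) u)$ one has $(\partial_t + \im B) w = \im\, \iota_2 \tilde K_0 u$, so only $+\im$ gives an inverse of $K$.
  The relations between the propagators in~\cite[Sect.~6]{ds} also use $+\im$.
\end{remark}

\section{Contour deformation}
\label{sec:contour}

Let $\Omega \defn \{ x + \im y \mid xy \geq 0 \}$ be the union of the closed first and third quadrants.
It contains the real axis and the broken line
\begin{equation*}
  \Gamma : \quad -\infty - \im \;\to\; -1 - \im \;\to\; 1 + \im \;\to\; +\infty + \im.
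\end{equation*}

\begin{proposition}\label{prop:pencil}
  $P_\varepsilon(\omega)$ is invertible in the following two cases, and
  \begin{alignat}{2}
    \norm{P_\varepsilon(\omega)^{-1}} &\leq 1/\min(m^2, c\varepsilon), &\qquad &\omega \in \Omega,\ \varepsilon > 0, \label{eq:on_Omega} \\
    \norm{P_\varepsilon(\omega)^{-1}} &\leq C \jnorm{\omega}^{-1}, &&\omega \in \Gamma,\ \varepsilon \geq 0, \label{eq:on_Gamma}
  \end{alignat}
  where $C$ depends only on $m$.
\end{proposition}
\begin{proof}
  We apply~\eqref{eq:criterion}.
  Let $p \defn (\phi \,|\, P_\varepsilon(\omega) \phi)$ with $\phi \in \Dom L$, $\norm{\phi} = 1$.
  If $\omega = 0$, then $\Re p \geq m^2$.
  If $\omega = x + \im y \neq 0$, multiplication by $\bar\omega$ makes the term containing $V$ real, and
  \begin{equation}\label{eq:numerical_range}
    -\Im (\bar\omega p) = y \bigl( (\phi \,|\, W\phi) + \abs{\omega}^2 \bigr) + \varepsilon x\, (\phi \,|\, \beta\phi).
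  \end{equation}
  On $\Omega$ the two terms on the right have the same sign.
  Therefore
  \begin{equation*}
    \abs{p} \geq \frac{\abs{y}}{\abs{\omega}} \bigl( m^2 + \abs{\omega}^2 \bigr) + \frac{\abs{x}}{\abs{\omega}}\, c\varepsilon.
  \end{equation*}
  This gives~\eqref{eq:on_Omega} because $\abs{x} + \abs{y} \geq \abs{\omega}$, and~\eqref{eq:on_Gamma} because $\abs{y}/\abs{\omega} \geq (2\jnorm{\omega})^{-1}$ on $\Gamma \setminus \{0\}$.
\end{proof}

The resolvent and the Feynman propagator can now be written as integrals over the same contour:

\begin{proposition}\label{prop:contour}
  For $f \in C^\infty_\comp(\RR; L^2(\Sigma))$,
  \begin{equation*}
    \frac{1}{2\pi} \int_\Gamma \e^{-\im\omega t} P_\varepsilon(\omega)^{-1} \hat f(\omega)\, \dif\omega =
    \begin{cases}
      (\tilde G_\varepsilon f)(t), & \varepsilon > 0, \\
      (\tilde G^\Feyn f)(t), & \varepsilon = 0.
    \end{cases}
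  \end{equation*}
\end{proposition}
\begin{proof}
  For $\varepsilon > 0$, the function $P_\varepsilon(\omega)^{-1}$ is holomorphic near $\Omega$ and bounded on $\Omega$ by~\eqref{eq:on_Omega}.
  Since $\hat f$ decays rapidly, Cauchy's theorem lets us replace $\RR$ by $\Gamma$ in~\eqref{eq:G_eps}.

  Let $\varepsilon = 0$.
  The contour meets the real axis only at $0 \notin \spec B$, so by~\eqref{eq:P-B}
  \begin{equation*}
    P_0(\omega)^{-1} = \sum_\pm \pi_1 (B - \omega)^{-1} \Pi^{(\pm)} \iota_2,
    \qquad \omega \in \Gamma.
  \end{equation*}
  The region between $\Gamma$ and $\RR \pm \im$ has a positive distance from the spectrum of $B$ on the range of $\Pi^{(\pm)}$.
  In the term with $\Pi^{(\pm)}$ we may thus move the contour to $\RR \pm \im$, where
  \begin{equation*}
    (B - \omega)^{-1} = \pm\im \int_\RR \theta(\pm\tau)\, \e^{\im\omega\tau} \e^{-\im\tau B}\, \dif\tau.
  \end{equation*}
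  The resulting double integrals converge absolutely.
  We integrate first in $\omega$, using $\frac{1}{2\pi} \int_{\RR \pm \im} \e^{-\im\omega (t - \tau)} \hat f(\omega)\, \dif\omega = f(t - \tau)$, and obtain~\eqref{eq:G_F}.
\end{proof}

\section{Energy estimate}
\label{sec:energy}

The next proposition shows that a bound like~\eqref{eq:G_F_bound} holds for the resolvent, uniformly in $\varepsilon$.

\begin{proposition}\label{prop:energy}
  For all $\varepsilon \in \RR$ and $u \in \Sch(\RR; \Dom L)$, with norms taken in $L^p(\RR; L^2(\Sigma))$,
  \begin{equation*}
    \norm{u}_\infty \leq 8 m^{-1} \norm{\tilde K_\varepsilon u}_1.
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $f \defn \tilde K_\varepsilon u$.
  Since $\tilde K_0$ is Hermitian, the imaginary part of $\int (u \,|\, f)\, \dif t$ gives
  \begin{equation}\label{eq:absorption}
    \abs{\varepsilon}\, \norm{\beta^\frac12 u}_2^2 \leq \norm{u}_\infty \norm{f}_1.
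  \end{equation}
  Let $v$ and $h$ be the convolutions of $u$ and $f$ with $\theta(t)\, \e^{-mt}$.
  Then $v \in \Sch(\RR; \Dom L)$ and
  \begin{equation*}
    u = \dot v + m v,
    \qquad
    \ddot v + 2\im V \dot v + W v = h + \im\varepsilon\beta v.
  \end{equation*}
  The convolution has norm at most $m^{-1}$ on every $L^p$, so the map $u \mapsto \dot v = u - mv$ has norm at most $2$.
  Both commute with $\beta^\frac12$.
  Hence
  \begin{equation}\label{eq:young}
    \norm{\dot v}_\infty \norm{h}_1 \leq \frac{2}{m} \norm{u}_\infty \norm{f}_1,
    \qquad
    \norm{\beta^\frac12 \dot v}_2 \norm{\beta^\frac12 v}_2 \leq \frac{2}{m} \norm{\beta^\frac12 u}_2^2.
  \end{equation}

  Consider the energy $\mathcal{E}(t) \defn \norm{\dot v(t)}^2 + (v(t) \,|\, W v(t))$.
  Since $V$ is Hermitian,
  \begin{equation*}
    \dot{\mathcal{E}} = 2 \Re (\dot v \,|\, \ddot v + W v) = 2 \Re (\dot v \,|\, h + \im\varepsilon\beta v).
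  \end{equation*}
  As $W \geq m^2$ and $\mathcal{E}$ vanishes at both $+\infty$ and $-\infty$, we have for every $t$
  \begin{equation*}
    \norm{u(t)}^2 \leq 2 \mathcal{E}(t) \leq \norm{\dot{\mathcal{E}}}_1
    \leq 2 \norm{\dot v}_\infty \norm{h}_1 + 2 \abs{\varepsilon}\, \norm{\beta^\frac12 \dot v}_2 \norm{\beta^\frac12 v}_2.
  \end{equation*}
  By~\eqref{eq:young} and~\eqref{eq:absorption}, the right side is at most $8 m^{-1} \norm{u}_\infty \norm{f}_1$.
  Take the supremum over $t$.
\end{proof}

\section{Limiting absorption principle}

We can now prove the result of~\cite[Thm.~7.7]{ds}, with norm limits in place of strong limits.

\begin{theorem}\label{thm:main}
  Suppose that Assumptions~\ref{asm:static}, \ref{asm:L} and~\ref{asm:gap} hold, and let $s > \frac12$.
  Then
  \begin{equation*}
    G^\Feyn = \lim_{\varepsilon \searrow 0}\, (K^\cl - \im\varepsilon)^{-1},
    \qquad
    G^\aFeyn = \lim_{\varepsilon \nearrow 0}\, (K^\cl - \im\varepsilon)^{-1}
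  \end{equation*}
  in the norm of bounded operators from $\jnorm{t}^{-s} L^2(M)$ to $\jnorm{t}^s L^2(M)$.
\end{theorem}
\begin{proof}
  For $\varepsilon > 0$ define
  \begin{equation*}
    R_\varepsilon(t) \defn \frac{1}{2\pi} \int_\Gamma \e^{-\im\omega t} \bigl( P_\varepsilon(\omega)^{-1} - P_0(\omega)^{-1} \bigr)\, \dif\omega.
  \end{equation*}
  By~\eqref{eq:on_Gamma}, the difference $P_\varepsilon^{-1} - P_0^{-1} = \im\varepsilon P_\varepsilon^{-1} \beta P_0^{-1}$ has norm $O(\varepsilon \jnorm{\omega}^{-2})$ on $\Gamma$.
  Hence $R_\varepsilon$ is norm continuous, and with $C'$ independent of $\varepsilon$ and $t$,
  \begin{equation}\label{eq:small}
    \norm{R_\varepsilon(t)} \leq C' \varepsilon\, \e^{\abs{t}}.
  \end{equation}

  For $f \in C^\infty_\comp(\RR; L^2(\Sigma))$, Prop.~\ref{prop:contour} and Fubini's theorem give
  \begin{equation}\label{eq:difference}
    \tilde G_\varepsilon f - \tilde G^\Feyn f = R_\varepsilon * f.
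  \end{equation}
  Prop.~\ref{prop:energy}, applied to $u = \tilde G_\varepsilon f$, and~\eqref{eq:G_F_bound} then show that $\norm{R_\varepsilon * f}_\infty \leq 9 m^{-1} \norm{f}_1$.
  Take $f(t) = \chi_n(t) \phi$, where $\phi \in L^2(\Sigma)$ and $\chi_n \geq 0$ are test functions of integral $1$ with supports shrinking to $\{0\}$.
  In the limit we obtain
  \begin{equation}\label{eq:bounded}
    \norm{R_\varepsilon(t)} \leq 9 m^{-1}.
  \end{equation}

  The space $C^\infty_\comp(\RR; L^2(\Sigma))$ is dense in $\jnorm{t}^{-s} L^2(M)$.
  So Thm.~\ref{thm:selfadj}, Eq.~\eqref{eq:difference} and the Cauchy--Schwarz inequality yield, for the operator norm on $L^2(M)$,
  \begin{equation*}
    \norm[\big]{\jnorm{t}^{-s} \bigl( (K^\cl - \im\varepsilon)^{-1} - G^\Feyn \bigr) \jnorm{t}^{-s}}^2
    \leq \frac{1}{c^2} \iint \frac{\norm{R_\varepsilon(t - t')}^2}{\jnorm{t}^{2s} \jnorm{t'}^{2s}}\, \dif t\, \dif t'.
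  \end{equation*}
  As $\varepsilon \searrow 0$, the integrand tends to zero pointwise by~\eqref{eq:small}.
  It has an integrable majorant by~\eqref{eq:bounded}, because $s > \frac12$.
  This proves the first limit.

  For $\varepsilon < 0$, reflect $\Omega$ and $\Gamma$ in the real axis.
  The two terms in~\eqref{eq:numerical_range} again have the same sign, so Prop.~\ref{prop:pencil} holds with $\abs{\varepsilon}$ in the bound.
  In the proof of Prop.~\ref{prop:contour}, the term with $\Pi^{(\pm)}$ now moves to $\RR \mp \im$, which produces $E^\aFeyn$ in place of $E^\Feyn$.
  Thm.~\ref{thm:selfadj} and Prop.~\ref{prop:energy} hold for both signs of $\varepsilon$, so the rest of the argument is unchanged.
\end{proof}

\begin{remark}
  The geometry was used only to identify $K^\cl$ and $B$ with closures of differential operators.
  The convergence of $\tilde G_\varepsilon$ to $\tilde G^\Feyn$ holds, with the same proof, for any self-adjoint operators $L, V, \beta$ on a Hilbert space such that $V$ and $\beta$ are bounded, $\beta \geq c > 0$ and $H \geq m^2 > 0$.
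\end{remark}

\end{document}
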